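\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\cA}{{\cal A}}
\newcommand{\oprod}{\mathop{\overrightarrow{\prod}}}

\begin{document}

\title{\bf Plane Partitions and Large $N$ Factorization\\ in Refined Chern-Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We factorize the modular $S$-matrix of refined $U(N)$ Chern-Simons theory, for two arbitrary coupled representations, into two chiral vertices that do not depend on $N$. The vertices are glued by a sum over plane partitions, which converges and is exact at finite $N$. At $q=t$ only Young diagrams survive, and the result becomes the formula of Aganagic, Neitzke and Vafa proved by Kanno. For $q\neq t$ we show that the number of terms is minimal at every order, so that no gluing along finitely many Young diagrams is possible. The proof rests on a Macdonald deformation of Koike's formula for the universal character.
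\end{abstract}

\section{Introduction}

According to the conjecture of \cite{OSV}, the partition function of BPS black holes splits at large charge into a topological string amplitude and its conjugate. On local Calabi-Yau geometries the black hole side is a $q$-deformed $U(N)$ gauge theory assembled from the modular matrix $S$ of Chern-Simons theory \cite{AOSV}. The splitting comes from the coupled representations $\bl=[\lambda_+,\lambda_-]$, whose highest weight has one Young diagram at each end. For two such representations Aganagic, Neitzke and Vafa \cite{ANV} proposed, and Kanno \cite{Kan} proved, that
\begin{equation}
S_{\bl\bmu}\ \propto\ \sum_R(-q^N)^{|R|}\,C_R(\lambda_+,\mu_+)\,C_{R^t}(\lambda_-,\mu_-)~. \label{anv}
\end{equation}
Here $0<q<1$, $R$ runs over Young diagrams, and $C_R(\lambda,\mu)$ is the topological vertex \cite{AKMV} in a suitable framing. The main tool of \cite{Kan} is Koike's formula \cite{Koi} for the character of a coupled representation.

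In refined Chern-Simons theory \cite{AS} characters are replaced by Macdonald polynomials, which depend on two parameters $q,t$. Special cases of (\ref{anv}) have been refined. The entries with one trivial representation were factorized in \cite{ASch}. The entries with two ordinary representations were related in \cite{AK,IK} to the refined vertex of \cite{AK0,IKV}. The general case was studied by Awata, Kanno, Mironov and Morozov \cite{AKMM}, who found that the known gluings of two refined vertices disagree with the refined $S$-matrix already for the adjoint representation. They isolated two obstacles. First, Koike's formula holds only in the limits $t^N\to0,\infty$. In between, its coefficients acquire denominators depending on $t^N$, which were computed in examples \cite{AKMM,MM1}. Second, the two halves of the $S$-matrix have the same chirality, while two glued refined vertices differ by $q\leftrightarrow t$. In \cite{MM2} it was then proposed to regard the glued vertices as a different invariant.

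The purpose of this article is to remove both obstacles. Let $0<q,t<1$, and let $N$ be any rank for which $\bl$ and $\bmu$ exist. We prove that the refined $S$-matrix satisfies
\begin{align}
S_{\bl\bmu}={}&M(q,t)\,(t;q)_\infty^N\;t^{-\frac N2(|\lambda_+|+|\lambda_-|+|\mu_+|+|\mu_-|)}\nonumber\\
&\times\sum_{k=0}^\infty t^{Nk}\sum_{|\pi|=k}w_\pi\,C_\pi(\lambda_+,\mu_+)\,C_\pi(\lambda_-,\mu_-)~, \label{main}
\end{align}
and that the series converges. Here $\pi$ runs over \emph{plane partitions}, $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$, and $M(q,t)=\prod_{i\ge1}(t^i;q)_\infty^{-1}$ is the refined MacMahon function. The weight $w_\pi$ is the product (\ref{weight}) and the vertex $C_\pi$ is the finite expression (\ref{vertex}). Neither depends on $N$, and the same vertex appears on both sides. At $q=t$ the weights vanish outside a subset indexed by Young diagrams, and (\ref{main}) becomes (\ref{anv}).

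We also prove that (\ref{main}) cannot be shortened. Regard the coefficient of $t^{Nk}$ in its second line as a matrix $Z_k$, with rows $(\lambda_+,\mu_+)$ and columns $(\lambda_-,\mu_-)$. Then
\begin{equation}
{\rm rank}\,Z_k=\begin{cases}\text{the number of partitions of }k,& q=t,\\ \text{the number of plane partitions of }k,& q\ne t.\end{cases} \label{rank}
\end{equation}
It follows that for $q\neq t$ no choice of vertices gives a formula of the shape (\ref{anv}), even if any fixed number of internal Young diagrams is allowed.

The main step towards (\ref{main}) is the Macdonald version (\ref{koike}) of Koike's formula, valid for all pairs of diagrams. When one diagram is a column, an expansion of this kind follows from the inverse Pieri formula of \cite{LS}; the Jack limit of the functions involved is studied in \cite{SeV}. Our formula uses an ordered product over slopes in the elliptic Hall algebra \cite{BS}. This product is a segment of the factorized $R$-matrix of \cite{N2}, and the idea that such segments relate different bases of a tensor product is taken from \cite{OS}. That refined amplitudes need a change of basis mixing two legs was seen, for generalized Macdonald functions, in \cite{MZ,FOS}. To our knowledge (\ref{main}), (\ref{rank}) and (\ref{koike}) are new.

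In section 2 we recall the elliptic Hall algebra and its action on Macdonald functions, and derive an equation for the ordered product. In section 3 we use this equation to deform Koike's formula. We prove (\ref{main}) in section 4 and (\ref{rank}) in section 5. The entries with one trivial representation, which fix the normalization, are computed in the Appendix.

\section{Elliptic Hall algebra and Macdonald functions}

In this section $q$ and $t^{1/2}$ are indeterminates. We put
\begin{equation}
\kappa_n=(1-q^n)(1-t^{-n}),\quad \alpha_n=\frac{\kappa_n}{n}\Big(1-\frac{t^n}{q^n}\Big),\quad
\omega(z)=\frac{(1-z)(1-qz/t)}{(1-qz)(1-z/t)}~.
\end{equation}
The shuffle algebra $\cA$ is generated by elements $u_{1,m}$, $m\in{\mathbb Z}$, whose products are the rational functions
\begin{equation}
u_{1,m_1}\cdots u_{1,m_n}=\sum_{\sigma\in S_n}z_{\sigma(1)}^{m_1}\cdots z_{\sigma(n)}^{m_n}\prod_{i<j}\omega\big(z_{\sigma(i)}/z_{\sigma(j)}\big)~. \label{shuffle}
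\end{equation}
It is bigraded by the number of variables and the degree. Multiplication by $\sum_iz_i^{\pm1}$ is a derivation of $\cA$, which we call $\delta_\pm$. The algebra $\cA$ is the positive half of the elliptic Hall algebra \cite{SV,N1}, the parameters of \cite{N1} being $(q_1,q_2)=(q^{-1},t)$. We quote three facts about it.

\medskip\noindent
(A) \cite{BS}, \cite[sections 3, 4]{N1}. There are elements $u_{n,m}$ of bidegree $(n,m)$, for $n\ge1$ and $m\in\mathbb Z$. Those of equal slope $m/n$ commute. For coprime $n,m$ define
\begin{equation}
1+\sum_{k\ge1}\theta_{kn,km}z^k=\exp\Big(\sum_{k\ge1}\alpha_ku_{kn,km}z^k\Big)~. \label{theta}
\end{equation}
Then
\begin{gather}
\theta_{n,m}=\alpha_1[u_{n',m'},u_{n-n',m-m'}]\quad\text{if }0<n'<n,\ \ nm'-mn'=\gcd(n,m)~, \label{rec}\\
\delta_+u_{k,0}=u_{k,1}~,\qquad [u_{n,1},u_{k,0}]=u_{n+k,1}~. \label{rel}
\end{gather}

\noindent
(B) \cite[section 3]{N1}. The element $u_{n,m}$ has slope $\le m/n$ in the sense of \cite{N1}. By homogeneity this says that it is $O(\varepsilon^{im/n})$ when $i$ of its variables are multiplied by $\varepsilon\to0$.

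\medskip\noindent
(C) \cite[section 4 and Proposition 5.7]{N1}, \cite[section 3]{N2}. There is a symmetric bilinear form on $\cA$, dual to the coproduct of \cite{N1}, for which different bidegrees are orthogonal and
\begin{equation}
\langle u_{1,m_1}\cdots u_{1,m_n},F\rangle=\alpha_1^{-n}\,[z_1^{m_1}\cdots z_n^{m_n}]\ \frac{F(z_1,\dots,z_n)}{\prod_{i<j}\omega(z_i/z_j)}~. \label{pair}
\end{equation}
The coefficient is taken in the expansion for $|z_1|\ll\cdots\ll|z_n|$. The \emph{ordered monomials} $y=\oprod u_{n,m}^{k_{n,m}}$, in which slopes weakly increase from left to right, form an orthogonal basis, and
\begin{equation}
\langle y,y\rangle=\prod_{n,m}k_{n,m}!\ \alpha_{\gcd(n,m)}^{-k_{n,m}}~. \label{norm}
\end{equation}

For every $n\ge2$ a pair $(n',m')$ as in (\ref{rec}) exists. Hence (\ref{rec}) computes each $u_{n,m}$ as a polynomial in the $u_{1,k}$; closed forms are given in \cite{N1,N3}. The only divisions in this recursion are by the Laurent polynomials $\alpha_k/\alpha_1$, which are positive for all $0<q,t<1$, including $q=t$.

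\medskip
Call an ordered monomial positive if all its slopes are positive, the monomial $1$ included. Our basic object is the formal series
\begin{equation}
K(b)=\oprod_{n,m\ge1}\exp\big(\alpha_{\gcd(n,m)}\,b^m\,u_{n,m}\otimes u_{n,m}\big)=\sum_{y\ {\rm positive}}b^{\deg y}\,\frac{y\otimes y}{\langle y,y\rangle}~. \label{K}
\end{equation}
We claim that it satisfies
\begin{equation}
(1\otimes\delta_-)K=b\,(\delta_+\otimes1)K+b\,WK~,\qquad W:=\sum_{n\ge1}u_{n,1}\otimes\theta_{n,0}~. \label{key}
\end{equation}

To prove this we first describe the span of the positive monomials. Let $\cA_+\subset\cA$ be spanned by $1$ and the functions that tend to zero whenever a nonempty set of variables is scaled to zero. It is stable under $\delta_+$, and it is a subalgebra because $\omega(0)=\omega(\infty)=1$. By (B) it contains the positive monomials. If $F\in\cA_+$, each term of the expansion in (\ref{pair}) has positive total degree in $z_1,\dots,z_i$, for every $i\ge1$. So $F$ is orthogonal to every ordered monomial whose first factor has slope $\le0$. Thus the positive monomials are a basis of $\cA_+$.

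Write an ordered monomial as $xy$, where $x$ has slopes $\le0$ and $y$ is positive. Set $\epsilon(x)=1$ for $x=1$ and $\epsilon(x)=0$ otherwise. The orthogonal projection $\Pi$ onto $\cA_+$ is given by $\Pi(xy)=\epsilon(x)y$. Since $\cA_+$ is a subalgebra, $\Pi$ commutes with right multiplication by $\cA_+$.

In each term of (\ref{key}) the power of $b$ is the degree of the first tensor factor, so we may set $b=1$. Pair the second tensor factor with $xy$. By (\ref{pair}) the maps $\delta_+$ and $\delta_-$ are adjoint, and the left side gives
\[
\Pi\,\delta_+(xy)=\epsilon(x)\,\delta_+y+\Pi(\delta_+x)\,y~.
\]
By (\ref{norm}) the right side gives $\epsilon(x)\,\delta_+y+\sum_n\langle\theta_{n,0},x\rangle\,u_{n,1}\,y$. It remains to check that
\begin{equation}
\Pi(\delta_+x)=\sum_{n\ge1}\langle\theta_{n,0},x\rangle\,u_{n,1}~. \label{small}
\end{equation}
Both sides vanish if $x=1$, and also if $\deg x<0$, since then $\deg\delta_+x\le0$. Otherwise $x=u_{k_1,0}\cdots u_{k_r,0}$. By (\ref{theta}) and (\ref{norm}) the right side is then $u_{n,1}$ with $n=k_1+\cdots+k_r$. On the left we have $\delta_+x=\sum_iu_{k_1,0}\cdots u_{k_i,1}\cdots u_{k_r,0}$, and we move the factor of degree one to the right by (\ref{rel}). Exactly one of the resulting ordered monomials has no factor of slope zero. It comes from $i=1$ and equals $u_{n,1}$. This proves (\ref{small}) and hence (\ref{key}).

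\medskip
Next we let $\cA$ act on the ring $\Lambda$ of symmetric functions. We use the Macdonald functions $P_\lambda=P_\lambda(x;q,t)$ of \cite[Chapter VI]{Mac} and write $\partial_n=n\,\partial/\partial p_n$. The box $s=(i,j)$ has content $\chi_s=q^{j-1}t^{1-i}$. For $n\neq0$ and any $r\ge\ell(\lambda)$ let
\begin{equation}
D_n(\lambda):=1-\kappa_n\sum_{s\in\lambda}\chi_s^n=t^{-nr}+(1-t^{-n})\sum_{i=1}^r(q^{\lambda_i}t^{1-i})^n~. \label{D}
\end{equation}
The branching rule gives $\partial_1P_\lambda=\sum_s\psi_{\lambda,s}P_{\lambda-s}$, summed over the removable boxes. Here $\psi_{\lambda,s}$ is the coefficient $\psi_{\lambda/(\lambda-s)}$ of \cite[VI (6.24)]{Mac}, which is finite and positive for $0<q,t<1$. By \cite{FT,SV} the formula
\begin{equation}
u_{1,m}P_\lambda=\frac{t^{1/2}}{1-t}\sum_s\chi_s^m\,\psi_{\lambda,s}\,P_{\lambda-s} \label{fock}
\end{equation}
defines a representation of $\cA$. The parameters are matched by the identity
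\begin{equation}
\frac{\psi_{\lambda,s'}\,\psi_{\lambda-s',s}}{\psi_{\lambda,s}\,\psi_{\lambda-s,s'}}=\frac{\omega(\chi_s/\chi_{s'})}{\omega(\chi_{s'}/\chi_s)} \label{swap}
\end{equation}
for two removable boxes of $\lambda$. It follows from the product formula for $\psi$: if $s$ is the upper box, only the box in the row of $s$ and the column of $s'$ contributes to the ratio. The operator $u_{n,m}$ removes $n$ boxes, and its matrix elements are regular for $0<q,t<1$.

We shall need $W$ in terms of free fields. Let
\begin{align*}
\eta(z)&=\exp\Big(\sum_{n\ge1}\frac{1-t^{-n}}np_nz^{-n}\Big)\eta^+(z),&\eta^+(z)&=\exp\Big(\sum_{n\ge1}\frac{q^n-1}n\partial_nz^n\Big),\\
\xi(z)&=\exp\Big(\sum_{n\ge1}\frac{1-t^{n}}np_nz^{n}\Big)\xi^+(z),&\xi^+(z)&=\exp\Big(\sum_{n\ge1}\frac{q^{-n}-1}n\partial_nz^{-n}\Big),
\end{align*}
and $\phi(z)=\eta^+(z)\,\eta^+(tz/q)^{-1}$. A subscript $n$ denotes the coefficient of $z^n$. The operators $\eta_0$ and $\xi_0$ act on $P_\lambda$ with eigenvalues $D_1(\lambda)$ and $D_{-1}(\lambda)$ \cite{FHHSY}. Together with (\ref{fock}) and $\kappa_{-1}=\kappa_1t/q$, this gives
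\begin{equation}
[\eta_0,F]=\kappa_1\,\delta_+F~,\qquad[\xi_0,F]=\frac tq\,\kappa_1\,\delta_-F\qquad(F\in\cA)~. \label{ad}
\end{equation}
Since $u_{1,0}=t^{1/2}\partial_1/(1-t)$, we have $[\eta_n,u_{1,0}]=t^{-1/2}\eta_{n+1}$. Induction with (\ref{rel}) yields the first of the formulas
\begin{equation}
u_{n,1}=t^{-n/2}\eta_n/\kappa_1~,\qquad\theta_{n,0}=t^{-n/2}\phi_n\qquad(n\ge1)~. \label{free}
\end{equation}
For the second, note that normal ordering $\eta(z)\xi(w)$ and $\xi(w)\eta(z)$ produces the two expansions of $\frac{(1-zw)(1-qtzw)}{(1-qzw)(1-tzw)}$. At the pole $zw=1/t$ the normal ordered product is $\phi(z)$. At $zw=1/q$ it has no positive powers of $z$. Taking residues, we get $[\eta_n,\xi_0]=\kappa_1\phi_n/(1-q/t)$ for $n\ge1$. The coefficient of $b$ in (\ref{key}) says that $\theta_{n,0}=\alpha_1\delta_-u_{n,1}$, and the second formula now follows from (\ref{ad}).

\section{Universal Macdonald function for coupled representation}

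From now on $0<q,t<1$. Let $\mu_\pm$ be partitions and $L=\ell(\mu_+)+\ell(\mu_-)$. For $N\ge L$ the coupled representation $\bmu=[\mu_+,\mu_-]$ has highest weight
\[
\bmu=(\mu_{+,1},\mu_{+,2},\dots,0,\dots,0,\dots,-\mu_{-,2},-\mu_{-,1})\in{\mathbb Z}^N~.
\]
Its Macdonald polynomial is $P_\bmu(x)=(x_1\cdots x_N)^{-c}P_{\bmu+(c^N)}(x)$ for any large $c$. We evaluate elements of $\Lambda\otimes\Lambda$ at $(x,x^{-1})$ by $f\otimes g\mapsto f(x)g(x^{-1})$. Define the power series in $a$
\begin{equation}
\Phi_{\bmu}(a)=G\,K(aq/t)\,(P_{\mu_+}\otimes P_{\mu_-})~,\quad G=\exp\Big(-\sum_{n\ge1}\frac1n\frac{1-q^n}{1-t^n}\,\partial_n\otimes\partial_n\Big). \label{Phi}
\end{equation}
We will show that $\Phi_\bmu(a)$ is rational in $a$, without poles in $|a|<t^{L-1}$, and that for every $N\ge L$
\begin{equation}
P_\bmu(x_1,\dots,x_N)=\Phi_\bmu(t^N)(x,x^{-1})~. \label{koike}
\end{equation}

At $q=t$ all $\alpha_k$ vanish, so $K=1$. By the dual Cauchy identity the right side is then $\sum_\tau(-1)^{|\tau|}s_{\mu_+/\tau}(x)s_{\mu_-/\tau^t}(x^{-1})$, which is Koike's formula. For the adjoint representation only $\partial_1$ and the $u_{1,m}$ act, and
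\begin{align}
\Phi_{[\square,\square]}(a)&=p_1\otimes p_1-\frac{1-q}{1-t}\Big(1+\Big(1-\frac tq\Big)\sum_{m\ge1}\Big(\frac{aq}t\Big)^m\Big)\nonumber\\
&=p_1\otimes p_1-\frac{(1-q)(1-a)}{(1-t)(1-aq/t)}~. \label{adj}
\end{align}
The denominator found in \cite{AKMM} thus arises from the sum over slopes.

To prove (\ref{koike}) we use the Macdonald operator
\[
{\cal D}=(t-1)\sum_{i=1}^N\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,T_{q,x_i}~.
\]
By (\ref{D}) its eigenvalue on $P_\bmu$ is
\begin{equation}
(t-1)\sum_{i=1}^Nq^{\bmu_i}t^{N-i}=t^ND_1(\mu_+)-D_{-1}(\mu_-)~. \label{eigen}
\end{equation}
For $f\in\Lambda\otimes\Lambda$, the function ${\cal D}\big(f(x,x^{-1})\big)$ is the sum of the residues at $z=x_1,\dots,x_N$ of
\[
\prod_{j=1}^N\frac{tz-x_j}{z-x_j}\ \big((\eta^+(z)\otimes\xi^+(z))f\big)(x,x^{-1})\,\frac{dz}z~.
\]
This is the integral over a large circle minus that over a small one. On the large circle the product over $j$ is $t^N$ times the first exponential in $\eta(z)$, evaluated at $x$. On the small circle it is the first exponential in $\xi(z)$, evaluated at $x^{-1}$. Hence $\cal D$ is induced by the operator
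\begin{equation}
H=[z^0]\big(a\,\eta(z)\otimes\xi^+(z)-\eta^+(z)\otimes\xi(z)\big)
\end{equation}
on $\Lambda\otimes\Lambda$, with $a=t^N$.

The conjugation $G^{-1}(\cdot)G$ adds $\frac{1-q^n}{1-t^n}\,1\otimes\partial_n$ to $p_n\otimes1$, and likewise with the factors exchanged. In the second term of $H$ this cancels $\eta^+(z)$. In the first it turns $\xi^+(z)$ into $\phi(t^{-1}z^{-1})$. By (\ref{free}),
\begin{equation}
G^{-1}HG=H_0+a\kappa_1W~,\qquad H_0=a\,\eta_0\otimes1-1\otimes\xi_0~.
\end{equation}
This triangular form is analogous to that of the operator defining generalized Macdonald functions \cite{AFHKSY}. Put $b=aq/t$. Equations (\ref{ad}) and (\ref{key}) give
\[
[H_0,K]=\frac tq\,\kappa_1\,(b\,\delta_+\otimes1-1\otimes\delta_-)K=-a\kappa_1WK~,
\]
that is,
\begin{equation}
(H_0+a\kappa_1W)\,K=K\,H_0~. \label{inter}
\end{equation}
All matrix elements here are regular for $0<q,t<1$, so the identity holds throughout this range. Therefore $\Phi_\bmu(a)$ is a formal eigenvector of $H$ with eigenvalue $aD_1(\mu_+)-D_{-1}(\mu_-)$.

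We turn to convergence. Expand $K(P_{\mu_+}\otimes P_{\mu_-})$ in the basis $P_{\nu_+}\otimes P_{\nu_-}$. Only the finitely many pairs with $\nu_\pm\subset\mu_\pm$ and $|\mu_+/\nu_+|=|\mu_-/\nu_-|$ occur, and the top coefficient is $1$. Since $W$ removes boxes, (\ref{inter}) is a triangular linear system for the other coefficients. Its entries are polynomial in $a$, and its diagonal entries are
\begin{equation}
\frac tq\,\kappa_1\Big(\sum_{s'\in\mu_-/\nu_-}\chi_{s'}^{-1}-b\sum_{s\in\mu_+/\nu_+}\chi_s\Big)~. \label{den}
\end{equation}
We have $\chi_s\chi_{s'}\le t^{2-L}$, so $|a|<t^{L-1}$ implies $|b|\chi_s<\chi_{s'}^{-1}$ for all $s,s'$. The two sums have the same nonzero number of terms, and hence (\ref{den}) does not vanish. Thus $\Phi_\bmu$ is rational in $a$, regular in this disc, and continuous in $(q,t,a)$ there. The disc contains $t^N$ for all $N\ge L$.

Consequently the right side of (\ref{koike}) is an eigenfunction of $\cal D$ with eigenvalue (\ref{eigen}). Its coefficient of $x^{\bmu}$ is $1$. Indeed this is so for $P_{\mu_+}(x)P_{\mu_-}(x^{-1})$, and the other terms cannot contain $x^\bmu$, because their first factor has degree less than $|\mu_+|$. For algebraically independent $q,t$ the spectrum of $\cal D$ on symmetric Laurent polynomials is simple, and (\ref{koike}) follows. By continuity it holds for all $0<q,t<1$.

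\section{Large $N$ factorization of the refined modular matrix}

Let $\rho_N$ have components $\frac{N+1}2-i$, and let $\bullet$ be the trivial representation. Up to an overall monomial, the refined modular matrix of \cite{AS}, extended to coupled representations, is
\begin{equation}
S_{\bl\bmu}=S_{\bullet\bullet}\,P_\bl(t^{-\rho_N})\,P_\bmu(t^{-\rho_N}q^{-\bl})~,\qquad S_{\bullet\bullet}=\prod_{i=1}^N\frac{(t;q)_\infty}{(t^i;q)_\infty}~. \label{S}
\end{equation}

We now define the ingredients of (\ref{main}). We encode a plane partition by a finitely supported array $\pi=(\pi_{n,m})_{n\ge1,\,m\ge0}$ of nonnegative integers, with $|\pi|=\sum(n+m)\pi_{n,m}$. The RSK correspondence gives a bijection under which $|\pi|$ is the number of cubes \cite[section 7.20]{Sta}. The weight is
\begin{equation}
w_\pi=\prod_{n\ge1}\frac1{\pi_{n,0}!}\Big(-\frac1n\frac{1-q^n}{1-t^n}\Big)^{\pi_{n,0}}\prod_{n,m\ge1}\frac1{\pi_{n,m}!}\Big(\frac{q^m}{t^m}\,\alpha_{\gcd(n,m)}\Big)^{\pi_{n,m}}. \label{weight}
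\end{equation}
Write $t^{-\rho}q^{-\lambda}$ for the specialization $x_i=t^{i-\frac12}q^{-\lambda_i}$, $i\ge1$. By (\ref{D}),
\begin{equation}
p_n(t^{-\rho}q^{-\lambda})=\frac{t^{n/2}D_{-n}(\lambda)}{1-t^n}~,\qquad p_n(q^{-\rho}t^{-\lambda^t})=\frac{q^{n/2}D_n(\lambda)}{1-q^n}~. \label{spec}
\end{equation}
In terms of the operators
\[
B_n(\lambda)=\partial_n+\frac{t^{n/2}D_n(\lambda)}{1-q^n}~,\qquad U_\pi=\oprod_{n,m\ge1}u_{n,m}^{\pi_{n,m}}
\]
on $\Lambda$, the vertex is
\begin{equation}
C_\pi(\lambda,\mu)=P_\lambda(t^{-\rho})\cdot\Big(\prod_{n\ge1}B_n(\lambda)^{\pi_{n,0}}\;U_\pi P_\mu\Big)(t^{-\rho}q^{-\lambda})~. \label{vertex}
\end{equation}

Before the proof we consider two special cases. Call $\pi$ \emph{flat} if $\pi_{n,m}=0$ for all $m\ge1$. Flat arrays label the monomials in the power sums. If we pass from these monomials to the Schur functions $s_R$, and use (\ref{spec}), the flat vertices with $P_\mu$ replaced by $s_\mu$ become
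\begin{equation}
P_\lambda(t^{-\rho})\sum_\sigma\Big(\frac tq\Big)^{\frac{|R|-|\sigma|}2}s_{R/\sigma}(q^{-\rho}t^{-\lambda^t})\,s_{\mu/\sigma}(t^{-\rho}q^{-\lambda})~. \label{ikv}
\end{equation}
Up to framing this is the refined vertex \cite{IKV} with $\lambda$ on the preferred leg. A general $C_\pi$ is obtained from it by these changes of basis and by inserting $U_\pi$ on the leg $\mu$. At $q=t$, (\ref{ikv}) is the vertex $C_R(\lambda,\mu)$ of (\ref{anv}), and $w_\pi=0$ unless $\pi$ is flat. Since
\[
\exp\Big(-\sum_n\frac{a^n}n\,p_n\otimes p_n\Big)=\sum_R(-a)^{|R|}s_R\otimes s_{R^t}~,
\]
we recover (\ref{anv}) with the prefactor of \cite{Kan}.\footnote{At $q=t$ the matrix (\ref{S}) equals $q^{\rho_N^2}\sum_w(-1)^wq^{-w(\bl+\rho_N)\cdot(\bmu+\rho_N)}$. In \cite{Kan} the vertices and the powers of $q^N$ are written in the inverse variable.}

The second case tests the symmetry of $S$, which is not manifest in (\ref{main}). Put $a=t^N$. For $\bl=[\square,\square]$ and $\bmu=\bullet$ only flat arrays contribute, and (\ref{main}) gives
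\[
\frac{a\,S_{\bl\bullet}}{S_{\bullet\bullet}}=\frac t{(1-t)^2}\exp\Big(\sum_n\frac{a^n(\kappa_n-2)}n\Big)=\frac{t\,(1-a)(1-aq)(1-a/t)}{(1-t)^2(1-aq/t)}~.
\]
For $\bl=\bullet$ and $\bmu=[\square,\square]$ the arrays with $U_\pi=u_{1,m}$ contribute as well, and we get
\[
\frac{a\,S_{\bullet\bmu}}{S_{\bullet\bullet}}=\frac{t(1-a)^2}{(1-t)^2}-a\,\frac{1-q}{1-t}+\frac{t\,\alpha_1}{(1-t)^2}\sum_{m\ge1}a^{m+1}\frac{q^m}{t^m}~.
\]
The two expressions are equal. For $q\ne t$ they would differ at order $a^2$ without the last sum.

\medskip
We now prove (\ref{main}). Let $a=t^N$ and $x=t^{-\rho_N}q^{-\bl}$, so that $S_{\bl\bmu}=S_{\bl\bullet}P_\bmu(x)$. The Appendix gives
\begin{align}
S_{\bl\bullet}={}&M(q,t)(t;q)_\infty^N\,a^{-\frac12(|\lambda_+|+|\lambda_-|)}P_{\lambda_+}(t^{-\rho})P_{\lambda_-}(t^{-\rho})\nonumber\\
&\times\exp\Big(\sum_{n\ge1}\frac{a^nD_n(\lambda_+)D_n(\lambda_-)}{n\kappa_n}\Big)~. \label{dim}
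\end{align}
Split the $N$ rows into the first $r\ge\ell(\lambda_+)$ and the last $N-r\ge\ell(\lambda_-)$. Applying (\ref{D}) to both groups, we find
\begin{equation}
p_n(a^{1/2}x^{\pm1})=p_n(t^{-\rho}q^{-\lambda_\pm})-\frac{a^nt^{n/2}}{1-t^n}D_n(\lambda_\mp)~. \label{shift}
\end{equation}
We evaluate $P_\bmu(x)$ by (\ref{koike}) and rescale both sets of variables by $a^{1/2}$. This produces the overall factor $a^{-\frac12(|\mu_+|+|\mu_-|)}$. It also multiplies by $a^n$ each operator that removes $n$ boxes from both diagrams. Thus $K(aq/t)$ turns into
\[
\widetilde K=\oprod_{n,m\ge1}\exp\Big(a^{n+m}\,\frac{q^m}{t^m}\,\alpha_{\gcd(n,m)}\,u_{n,m}\otimes u_{n,m}\Big)~.
\]
Four commuting exponentials stand to its left. They are the rescaled $G$, the two translations of the $p_n$ in (\ref{shift}), and the scalar in (\ref{dim}). The coefficient of $a^n/n$ in the sum of their exponents is
\begin{align*}
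&-\frac{1-q^n}{1-t^n}\,\partial_n\otimes\partial_n-\frac{t^{n/2}}{1-t^n}\big(D_n(\lambda_-)\,\partial_n\otimes1+D_n(\lambda_+)\,1\otimes\partial_n\big)\\
&\qquad+\frac{D_n(\lambda_+)D_n(\lambda_-)}{\kappa_n}\ =\ -\frac{1-q^n}{1-t^n}\,B_n(\lambda_+)\otimes B_n(\lambda_-)~.
\end{align*}
Hence $S_{\bl\bmu}$ is the first line of (\ref{main}) multiplied by $Z(t^N)$, where
\begin{align}
Z(a)={}&P_{\lambda_+}(t^{-\rho})P_{\lambda_-}(t^{-\rho})\Big[\exp\Big(-\sum_{n\ge1}\frac{a^n}n\frac{1-q^n}{1-t^n}B_n(\lambda_+)\otimes B_n(\lambda_-)\Big)\nonumber\\
&\qquad\qquad\times\widetilde K\,(P_{\mu_+}\otimes P_{\mu_-})\Big](t^{-\rho}q^{-\lambda_+},t^{-\rho}q^{-\lambda_-})~. \label{Z}
\end{align}

Let $L$ now be the larger of $\ell(\lambda_+)+\ell(\lambda_-)$ and $\ell(\mu_+)+\ell(\mu_-)$. As $n\to\infty$ we have $D_n(\lambda)=O(t^{-n\ell(\lambda)})$ and $1/\kappa_n=O(t^n)$. So the scalar exponential is holomorphic for $|a|<t^{L-1}$. By section 3 the rest of (\ref{Z}) is a rational function without poles in the same disc. The Taylor series of $Z$ therefore converges at $a=t^N$ for all $N\ge L$. Expanding the exponentials, we see that its $k$-th coefficient is
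\begin{equation}
Z_k=\sum_{|\pi|=k}w_\pi\,C_\pi(\lambda_+,\mu_+)\,C_\pi(\lambda_-,\mu_-)~. \label{Zk}
\end{equation}
This proves (\ref{main}).

\section{Rank of the factorization}

For four fixed diagrams the numbers $Z_k$ are determined by the values $Z(t^N)$ at large $N$. The rank of $Z_k$ is therefore a property of the $S$-matrix itself. It is the least number of terms that any factorization can have at order $t^{Nk}$.

The weight $w_\pi$ is nonzero for all $\pi$ if $q\neq t$, and exactly for flat $\pi$ if $q=t$. By (\ref{Zk}), formula (\ref{rank}) will follow once we show that the $C_\pi$ with $w_\pi\ne0$ are linearly independent functions of $(\lambda,\mu)$.

We first show that for $q\ne t$ the ordered monomials act on $\Lambda$ as linearly independent operators. Suppose that a real linear combination $F$ of ordered monomials in $n$ variables acts as zero. Take $\lambda$ with $n$ distinct positive parts, and let $\chi_i=q^{\lambda_i-1}t^{1-i}$ be the contents of its corners. Consider the matrix element of $F$ that removes all $n$ corners. By (\ref{swap}), the product of the coefficients $\psi$ for a given order of removal is proportional to the corresponding product of factors $\omega$ in (\ref{shuffle}). So the matrix element is a nonzero multiple of $F(\chi_1,\dots,\chi_n)$, provided that no $\omega(\chi_i/\chi_j)$ is zero or infinite. Such points are Zariski dense, and hence $F=0$ as a rational function. The identities (\ref{pair}) and (\ref{norm}) specialize to our $q,t$, because no $\alpha_k$ vanishes. Pairing $F$ with each ordered monomial shows that all its coefficients are zero.

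Next, the functions $D_n(\lambda)$, $n\neq0$, satisfy no polynomial relation as $\lambda$ varies. To see this for $|n|\le k$, restrict to $\ell(\lambda)\le2k$. The points $y_i=q^{\lambda_i}t^{1-i}$ are Zariski dense in ${\mathbb C}^{2k}$. By (\ref{D}) the $D_n$ are nonconstant affine functions of the $2k$ sums $\sum_iy_i^n$, whose Jacobian is a nonzero generalized Vandermonde determinant.

Now assume that $\sum c_\pi C_\pi=0$ is a nontrivial finite relation among arrays with $w_\pi\ne0$. Divide it by $P_\lambda(t^{-\rho})>0$. In (\ref{vertex}) the operators $B_n$ involve only the $D_n$ with $n>0$, while by (\ref{spec}) the evaluation involves only those with $n<0$. By the previous paragraph we may treat all of them as independent variables. Thus, with indeterminates $\beta_n$,
\[
\sum_\pi c_\pi\prod_n(\beta_n+\partial_n)^{\pi_{n,0}}\,U_\pi P_\mu=0\qquad\text{for every }\mu~.
\]
Choose $\pi^*$ with $c_{\pi^*}\neq0$ and $\sum_n\pi^*_{n,0}$ maximal. The coefficient of $\prod_n\beta_n^{\pi^*_{n,0}}$ gives $\sum c_\pi U_\pi=0$, summed over the arrays with $\pi_{n,0}=\pi^*_{n,0}$ for all $n$. For $q\ne t$ these $U_\pi$ are distinct ordered monomials, and for $q=t$ the sum is just $c_{\pi^*}$. In both cases we have a contradiction, which proves (\ref{rank}).

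\medskip
For $q\ne t$ the matrix $Z_2$ has rank three, and this already excludes a formula of the shape (\ref{anv}). The growth of the rank excludes much more. Suppose that for some fixed $r$
\begin{equation}
Z(a)=\sum_{R_1,\dots,R_r}a^{|R_1|+\cdots+|R_r|}\,X_{R_1\dots R_r}(\lambda_+,\mu_+;a)\,Y_{R_1\dots R_r}(\lambda_-,\mu_-;a)~, \label{web}
\end{equation}
where $X$ and $Y$ are arbitrary formal power series in $a$. This is the form of any amplitude whose two halves are joined along $r$ edges, each carrying a Young diagram and a positive integer power of $t^N$. There are $e^{O(\sqrt k)}$ tuples of total size at most $k$, and each contributes at most $k+1$ matrices of rank one to $Z_k$. But the logarithm of the number of plane partitions of $k$ grows as a positive multiple of $k^{2/3}$ \cite{Wri}. Therefore (\ref{web}) is impossible for every $r$ when $q\neq t$.

The conclusion is unchanged if $Z$ is multiplied by finitely many factors
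\[
\exp\Big(\sum_{n\ge1}a^nf_n(\lambda_+,\mu_+)\,g_n(\lambda_-,\mu_-)\Big)~,
\]
such as the conifold partition function or the last factor of (\ref{dim}). Indeed the inverse of such a factor has the form (\ref{web}) with $r=1$, and that form is preserved under products. So the mismatch found in \cite{AKMM} cannot be repaired by normalizations of this kind, or by changing the basis on the individual legs. We do not know whether the non-flat arrays have an interpretation as open strings in a Calabi-Yau geometry.

\section*{Appendix: Normalization and refined dimension}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We derive (\ref{dim}). A factorization of this quantity appears in \cite{ASch}; we give a proof in order to fix the normalization and the range of $N$. For a sequence $f_n$ put $E[f_n]=\exp\sum_{n\ge1}f_n/(n\kappa_n)$, so that $E[1]=M(q,t)^{-1}$. Let $n(\lambda)=\sum_i(i-1)\lambda_i$.

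Macdonald's evaluation formula \cite[VI (6.11)]{Mac} can be written as
\begin{equation}
S_{\bl\bullet}=t^{-\rho_N\cdot\bl}\,\Delta_N(\bl)~,\qquad\Delta_N(\bl)=\prod_{1\le i<j\le N}\frac{(q^{\bl_i-\bl_j}t^{j-i};q)_\infty}{(q^{\bl_i-\bl_j}t^{j-i+1};q)_\infty}~. \label{A1}
\end{equation}
Both sides are unchanged when $(1^N)$ is added to $\bl$, so this holds for coupled representations. For a partition $\lambda$ with $\ell(\lambda)\le r$ we also have \cite[VI (6.17)]{Mac}
\[
P_\lambda(1,t,\dots,t^{r-1})=t^{-|\lambda|/2}P_\lambda(t^{-\rho})\prod_{s\in\lambda}(1-t^r\chi_s)~.
\]
Together with $\Delta_r(\bullet)=M(q,t)(t;q)^r_\infty E[t^{rn}]$ this gives
\begin{equation}
\Delta_r(\lambda)=M(q,t)\,(t;q)_\infty^r\,t^{-n(\lambda)-|\lambda|/2}\,P_\lambda(t^{-\rho})\,E[t^{rn}D_n(\lambda)]~. \label{A2}
\end{equation}

Choose $r_\pm\ge\ell(\lambda_\pm)$ with $r_++r_-=N$. In $\Delta_N(\bl)$ the pairs within the first $r_+$ rows give $\Delta_{r_+}(\lambda_+)$, and those within the last $r_-$ rows give $\Delta_{r_-}(\lambda_-)$. By (\ref{D}) the mixed pairs give
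\begin{align}
&\exp\Big(-\sum_{n\ge1}\frac{1-t^n}{n(1-q^n)}\sum_{i\le r_+,\ j\le r_-}\big(q^{\lambda_{+,i}+\lambda_{-,j}}t^{N+1-i-j}\big)^n\Big)\nonumber\\
&\qquad=E\big[t^{Nn}D_n(\lambda_+)D_n(\lambda_-)-t^{r_+n}D_n(\lambda_+)-t^{r_-n}D_n(\lambda_-)+1\big]~.
\end{align}
Each of the four sequences in the bracket is bounded, so the four series converge separately. The second and third cancel the factors $E$ in the two copies of (\ref{A2}), and the fourth cancels one factor $M(q,t)$. Finally,
\[
\rho_N\cdot\bl=\sum_\pm\Big(\frac{N-1}2|\lambda_\pm|-n(\lambda_\pm)\Big)~,
\]
and substitution into (\ref{A1}) yields (\ref{dim}).

\end{document}
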